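\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\I}[1]{\mathbf{1}\left[#1\right]}

\title{Searching for subgroups without masking: exact flip-sign statistics and independent p-values for every learner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgroup-selective knockoff filter of Sesia and Sun controls the false discovery rate for data-driven subgroups, provided that these are learned from masked data. This paper removes that restriction. For any learner applied to the original data, we construct statistics with the exact flip-sign property conditional on the selected subgroups. More strongly, we construct p-values that are independent and exactly uniform for the selected null hypotheses. Up to a logarithmic term and a noise term, each p-value retains the smaller of its unadjusted evidence and a margin that measures the stability of the selection. We prove that this guarantee is sharp. For convex selection events, we determine up to logarithmic terms how much evidence any independent p-values can retain. The method extends to overlapping subgroups. In a model with interactions it reaches the information-theoretic threshold for finding the affected subgroup, whereas every masked learner with independent knockoffs needs twice as many observations.
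\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A treatment or a genetic variant often matters for only part of a population, and the analyst rarely knows which part in advance. The subgroups must then be learned from the data on which they will be tested, and ordinary tests become invalid.

Sesia and Sun~\cite{SS} gave a finite-sample solution within the model-X framework~\cite{CFJL}. They exchange each observation of each variable with its knockoff at random, and show only the resulting masked data to the algorithm that learns the subgroups. Their main theorem states that the knockoff statistics of the selected null hypotheses then have independent symmetric signs, conditional on the selection. This \emph{flip-sign property} implies false discovery rate (FDR) control.

The theorem has two limitations. First, the learner loses information. For a binary treatment, the mask shows an entry only if it agrees with its knockoff, and subgroups found in the original data cannot be tested at all. Second, each hypothesis receives a single sign, so the knockoff filter at level $q$ reports either nothing or at least $1/q$ discoveries.

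\subsection{Preview of our contribution}

We let the learner be an arbitrary function of the data. After it has run, we reveal information about each selected subgroup gradually, and stop once that subgroup can no longer affect the selection. The data sets that remain possible form a product set, on which the null subgroups are still independent. This gives the following results.

\begin{enumerate}
\item \emph{Validity for every learner} (Theorem~\ref{thm:main}). Conditional on the selection, the null p-values $P_c$ are independent and uniform, and the associated statistics have the flip-sign property. The knockoff filter and the Benjamini--Hochberg (BH) procedure apply without correction. The theorem of~\cite{SS} is a special case. BH also remains valid for overlapping subgroups (Corollary~\ref{cor:overlap}).

\item \emph{Power for every learner} (Theorem~\ref{thm:main}). Let $t_c$ be the smaller of the unadjusted evidence for hypothesis $c$ and its selection margin, both on the log-odds scale. Then
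\[
-\log P_c\ \ge\ t_c-2\log(1+t_c)-O_P(1),
\]
uniformly in the learner, the sample size and the number of hypotheses.

\item \emph{The limits of independent p-values} (Theorems~\ref{thm:box} and~\ref{thm:converse}). Up to logarithmic terms, the side lengths of any box extending downward from the observed evidence inside the selection event can be retained. Conversely, the evidence retained by any procedure forms such a box inside the convex hull of that event. In particular, the coefficient of $t_c$ above cannot be improved.

\item \emph{A separation from masking} (Proposition~\ref{prop:example}). In a model with interactions, our method attains the optimal sample size, including its constant. Masking with independent knockoffs misses it by a factor of two.
\end{enumerate}

\subsection{Related work}

The closest works are~\cite{SS} and its development by Gablenz, Sesia, Sun and Sabatti~\cite{GSSS}, whose formulation of the hypotheses we adopt. Both require a masked learner. Chiseling~\cite{CSJ} shrinks a candidate subgroup using the observations outside it. AdaSplit~\cite{ZG} obtains independent p-values for prespecified subgroups by withholding some treatment assignments. These methods also restrict what the learner may see. The cost of masking in a normal means problem is studied in~\cite{CLK}.

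Conditional selective inference~\cite{FST,LSST} tests one hypothesis at a time given the selection event; see~\cite{Nakamura} for interaction trees. The resulting p-values are generally dependent. FDR control then calls for a logarithmic correction~\cite{BY,HMC} or for conditional calibration~\cite{FL}, and neither yields the flip-sign property. Independent selective p-values are known for certain nested model paths~\cite{FTTT}, for selection of the smallest p-values~\cite{Sood}, and for selection based on randomized p-values~\cite{PW}. Here the hypotheses are not nested, and the selection rule is unrestricted and unperturbed.

Several ingredients come from elsewhere. Our margin is a coordinate-wise relative of the distance to instability in differential privacy~\cite{DL,TS}. Heavy-tailed noise was used in selective inference by Tian and Taylor~\cite{TT}, who add it before selection; ours is added afterwards. Decomposing an event into product sets is the basic device of communication complexity~\cite{KN}, and letting their size grow with the distance from the boundary is the idea of the Whitney decomposition.

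\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the notation and recalls the result of~\cite{SS}. Section~\ref{sec:method} develops the method and its guarantees. Section~\ref{sec:demo} compares it with masking in a specific model, and Section~\ref{sec:discussion} describes its limitations. The Appendices contain the proofs.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Basic notation and setup}

We observe $(X^i,Y^i,Z^i)$ for $n$ independent individuals, with variables $X^i\in\R^p$, outcome $Y^i$ and covariates $Z^i\in\R^m$. Except in Section~\ref{sec:demo}, all probabilities are conditional on the covariates. Knockoffs $\tilde X^i$ are generated independently for each individual. They are independent of $Y^i$ given $X^i$, and exchanging $X^i_j$ with $\tilde X^i_j$ does not change the law of $(X^i,\tilde X^i)$. The law of the outcome is arbitrary. Bold letters denote data matrices.

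A \emph{learner} is a measurable, possibly randomized, function of $(\mathbf X,\tilde{\mathbf X},\mathbf Y,\mathbf Z)$. Its output $\hat\psi=(\hat\psi_1,\dots,\hat\psi_p)$ gives a finite partition of the covariate space for each variable. A pair $c=(j,g)$ of a variable and one of its subgroups is a \emph{cell}, and its \emph{block} is the set of entries
\[
B_c=\{(i,j):\hat\psi_j(Z^i)=g\}.
\]
We number the cells $1,\dots,k$, where $k$ may be random. Their blocks partition $[n]\times[p]$.

An entry $(i,j)$ is \emph{null} if $Y^i$ is independent of $X^i_j$ given $X^i_{-j}$. As in~\cite{GSSS}, a cell is null if all entries of its block are null. The hypothesis in~\cite{SS} asserts the same independence for almost every covariate value in the subgroup. For any countable family of candidate subgroups, it implies almost surely that the cell is null in our sense.

\subsection{Relevant background on masking and FDR control}

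Let $\V\in\{0,1\}^{n\times p}$ have independent Bernoulli$(1/2)$ entries, independent of the data. The \emph{masked data} are
\[
\M=\big([\mathbf X,\tilde{\mathbf X}]_{\mathrm{swap}(\V)},\mathbf Y,\mathbf Z\big),
\]
where $X^i_j$ and $\tilde X^i_j$ are exchanged if $V_{ij}=1$. We include in $\M$ the random seeds of the learner and of the test statistics. The original data can be recovered from $(\M,\V)$, so every learner has the form $\hat\psi=\Psi(\M,\V)$. A learner is \emph{masked} if it depends on $\M$ alone.

Statistics $W\in\R^k$ have the flip-sign property if changing the signs of any set of null coordinates preserves their law. Theorem~1 of~\cite{SS} establishes this property, conditional on $\hat\psi$, under two assumptions. The learner must be masked, and exchanging the variables and knockoffs in a block $B_c$ must change the sign of $W_c$ and nothing else.

We use two standard results. The knockoff filter rejects $\{c:W_c\ge T\}$, where $T$ is the smallest positive $t\in\{|W_c|\}$ such that $1+\#\{c:W_c\le-t\}\le q\,\#\{c:W_c\ge t\}$, or $\infty$ if there is none. Its FDR is at most $q$ under the flip-sign property~\cite{BC}. The BH procedure at level $q$ has FDR at most $q$ if each null $P_c$ is uniform and $\P[P\in D\mid P_c=x]$ is nondecreasing in $x$ for every increasing set $D$~\cite[Theorem 1.2]{BY}. This includes the case in which each null p-value is independent of all the others.

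\section{Methodology}\label{sec:method}

Section~\ref{sec:paths} reduces each block to one real coordinate, and Section~\ref{sec:margins} describes the selection in these coordinates. Section~\ref{sec:main} presents the procedure and the main theorem. Sections~\ref{sec:overlap}--\ref{sec:computing} treat overlapping subgroups, optimality and computation.

\subsection{Paths and unadjusted p-values}\label{sec:paths}

Write $V_c$ for the restriction of $\V$ to $B_c$. Independently for each cell, draw a set $\Gamma_c\subseteq\{0,1\}^{B_c}$ containing $V_c$ from a distribution $K_c(\cdot\mid V_c)$. The kernel $K_c$ may depend on $(\M,\hat\psi)$. Define the reference probabilities
\[
\mu_c(v)\propto K_c(\Gamma_c\mid v),\qquad v\in\Gamma_c .
\]
Then order each $\Gamma_c$ from least to most significant, by any rule based on $\M$, $\hat\psi$ and $\Gamma=(\Gamma_1,\dots,\Gamma_k)$. We call the ordered set a \emph{path}. Three choices are useful.

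\begin{itemize}
\item The \emph{pair} $\{V_c,1-V_c\}$, with $\mu_c$ uniform, compares a variable with its knockoff.
\item The \emph{full path} $\{0,1\}^{B_c}$, with $\mu_c$ uniform, gives a randomization test with an arbitrary statistic.
\item The \emph{chain} uses the $n_c$ entries of $B_c$ at which the variable and its knockoff differ, and holds the others fixed. Guess $V_{ij}$ at these entries from $(\M,\hat\psi)$, and call a correct guess a hit. List the hits in random order, followed by the misses in random order. The path is $v^0\prec\dots\prec v^{n_c}$, where $v^s$ has hits exactly at the first $s$ listed entries. Since $K_c(\Gamma_c\mid v^s)=1/(s!\,(n_c-s)!)$, the law $\mu_c$ is Binomial$(n_c,1/2)$.
\end{itemize}

With independent uniform variables $\zeta_c$ on $(0,1)$, define the unadjusted p-value and its \emph{evidence}:
\[
P^0_c=\mu_c\{v\succ V_c\}+\zeta_c\,\mu_c(V_c),\qquad u_c=\log\frac{1-P^0_c}{P^0_c}.
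\]
For a null cell chosen in advance, $u_c$ follows the logistic law $\Lambda$, with density $\lambda(x)=e^{-x}/(1+e^{-x})^2$. Conversely, the evidence determines the configuration. For $x\in\R$, let $v_c(x)$ be the element $v\in\Gamma_c$ such that
\[
\mu_c\{v'\succ v\}<(1+e^x)^{-1}\le\mu_c\{v'\succeq v\}.
\]
Then $v_c(u_c)=V_c$.

\subsection{The selection event and its margins}\label{sec:margins}

The \emph{selection event} consists of the evidence vectors that reproduce the observed output:
\[
E=\big\{x\in\R^k:\Psi\big(\M,(v_1(x_1),\dots,v_k(x_k))\big)=\hat\psi\big\}.
\]
It is determined by $(\M,\hat\psi,\Gamma)$ and contains $u$. By a box we mean a product of nonempty intervals.

\begin{definition}
A cell $c$ is \emph{idle} on a box $J$ if $\I{x\in E}=\I{x'\in E}$ whenever $x,x'\in J$ differ only in coordinate $c$. Its \emph{margin} $\rho_c$ is the largest $r\in\{0,1,2,\dots,\infty\}$ such that $c$ is idle on the cube $u+[-r,r]^k$, read as $\R^k$ when $r=\infty$.
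\end{definition}

Every margin is infinite for a masked learner. In general, the margin is large if the output resists changes to a moderate number of entries. Call a learner \emph{column-wise} if each $\hat\psi_j$ depends only on $\M$ and column $j$ of $\V$. Such a learner uses the true values of $X_j$ to choose the subgroups for $X_j$.

\begin{proposition}\label{prop:hamming}
Use chains, and let $r$ be a nonnegative integer. Suppose that $\hat\psi$ is unchanged whenever at most $1+\sqrt{2n_cr}$ entries in each block $B_c$ are exchanged with their knockoffs. Then all margins are at least $r$. For a column-wise learner, the same condition on $\hat\psi_j$ alone gives $\rho_c\ge r$ for the cells of variable $j$.
\end{proposition}

\subsection{Independent p-values and flip-sign statistics}\label{sec:main}

Draw independent variables $\xi_c$ with density $f(s)=(1+s)^{-2}$ on $(0,\infty)$, and set $a_c=|u_c|+\xi_c$. At each radius $r\in\{0,1,\dots,\infty\}$, cell $c$ is in exactly one of the states of Table~\ref{tab:states}. Its \emph{label} $L_c(r)$ consists of the state and the recorded values, and determines a \emph{window} $J_c(r)$.

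\begin{table}[ht]
\centering
\caption{Information revealed about cell $c$ at radius $r$. At $r=\infty$ the window is $\R$.}\label{tab:states}
\vspace{0.5em}
\begin{tabular}{lllll}
\toprule
State & Condition & Recorded & Window $J_c(r)$ & Weight $w_c(x;r)$\\
\midrule
Hidden & $a_c\le r/2$ & nothing & $[-r/2,r/2]$ & $\int_0^{(r/2-|x|)_+}f(s)\,ds$\\
Located & $a_c>r/2$ and $u_c\ge a_c-r$ & $a_c$ & $[a_c-r,a_c]$ & $f(a_c-|x|)\,\I{x\in J_c(r)}$\\
Exposed & $u_c<a_c-r$ & $a_c,u_c$ & $\{u_c\}$ & not used\\
\bottomrule
\end{tabular}
\end{table}

The window contains $u_c$, has length at most $r$, and increases with $r$. The label at any radius determines the labels at all larger radii. At $r=0$ every cell is exposed.

The procedure has three steps.
\begin{enumerate}
\item Let $R_c$ be the largest radius $r$ such that $c$ is idle on $J(r)=\prod_{c'}J_{c'}(r)$.
\item If $c$ is exposed at radius $R_c$, let $P_c$ be a fresh uniform variable. Otherwise, set
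\begin{equation}\label{eq:P}
P_c=\frac{\int_{u_c}^\infty\lambda(x)\,w_c(x;R_c)\,dx}{\int_{-\infty}^\infty\lambda(x)\,w_c(x;R_c)\,dx}.
\end{equation}
\item Let $\F$ be the $\sigma$-field generated by $\M$, $\hat\psi$, $\Gamma$ and all pairs $(R_c,L_c(R_c))$. Set $W_c=\omega_c\,\mathrm{sign}(1/2-P_c)$, where the magnitudes $\omega_c\ge0$ are any functions of $\F$ and $(|P_{c'}-1/2|)_{c'\in[k]}$.
\end{enumerate}

The noise matters when a cell has strong evidence. Revealing $a_c$ then gives the approximate value of $u_c$. Under the null hypothesis, however, a large $a_c$ is much better explained by a large $\xi_c$, because $f$ has heavier tails than $\lambda$. Finding $u_c$ near the top of its window therefore remains significant. To state this precisely, define
\[
g(t)=t-2\log(1+t)-2 .
\]

\begin{theorem}\label{thm:main}
For every learner, every choice of paths and every law of the outcome, the following statements hold.
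\begin{enumerate}
\item[(a)] Each null $P_c$ is uniform conditional on $\F$ and $(u_{c'},P_{c'})_{c'\ne c}$. Hence, conditional on $\F$, the null p-values are independent of each other and of the non-null p-values, and $W$ has the flip-sign property. The knockoff filter applied to $W$ and the BH procedure applied to $P$ both have FDR at most $q$ conditional on $\hat\psi$.
\item[(b)] With $t_c=\min\{(u_c)_+,\rho_c\}$, every cell satisfies $-\log P_c\ge g(t_c)-\xi_c$.
\item[(c)] If $|u_c|+\xi_c\le\rho_c/2$, then $|P_c-P^0_c|\le12/(4+\rho_c)$. In particular, $P_c=P^0_c$ if $\rho_c=\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The loss $\xi_c$ in (b) is independent of the data and satisfies $\P[\xi_c>s]=1/(1+s)$. Thus $P_c<1/2$ with probability $1-O(1/t_c)$ over the noise, however many hypotheses are tested. Part (c) shows that the adjustment vanishes as the selection becomes stable.

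To recover the theorem of~\cite{SS}, take a masked learner and statistics $W'$ satisfying its assumptions, and use pairs. Then $|W'_c|$ is a function of $(\M,\hat\psi,\Gamma)$, and so is the element of $\Gamma_c$ that makes $W'_c$ positive, if $W'_c\neq0$. Rank that element higher and put $\omega_c=|W'_c|$. Since $E=\R^k$, we obtain $P=P^0$ and $W=W'$.

\subsection{Overlapping subgroups}\label{sec:overlap}

Suppose that the learner reports finitely many overlapping subgroups for each variable, such as all nodes of a tree. Include this list in $\hat\psi$, and use its common refinement as the partition. Each reported hypothesis is then a set $A$ of cells, and it is null if all of them are null. Choose $\F$-measurable weights $\alpha_{Ac}\ge0$, supported on $A$, with $\sum_c\alpha_{Ac}^2=1$. With $\Phi$ the standard normal distribution function, set
\[
P_A=\Phi\Big(\sum_{c\in A}\alpha_{Ac}\,\Phi^{-1}(P_c)\Big).
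\]

\begin{corollary}\label{cor:overlap}
For every learner, the BH procedure applied to the p-values $P_A$ has FDR at most $q$ conditional on $\hat\psi$.
\end{corollary}

\subsection{How much evidence can survive selection}\label{sec:limits}

Ideally, independent p-values would be as small as the selective p-values of~\cite{FST}, which test each cell conditional on $u\in E$ and $u_{-c}$. We show that this is impossible and identify what can be achieved.

Fix $(\M,\hat\psi,\Gamma)$, and hence $E$. A \emph{procedure} is any randomized map from $u\in E$ to $P\in[0,1]^k$. Let $\Q$ be the law of $(u,P)$ under the global null, where $u$ has law $\Lambda^k$ conditioned on $E$. Call the procedure \emph{independent} if
\begin{equation}\label{eq:indep}
\Q[P_c\le\delta\mid u_{-c},P_{-c}]=\delta\qquad\text{for all }c\in[k],\ \delta\in[0,1].
\end{equation}
This is the property in Theorem~\ref{thm:main}(a). Conditioning on $u_{-c}$ allows the other cells to have arbitrary effects.

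First, the cube that defines the margin can be replaced by a box of any shape, even one chosen after seeing $u$.

\begin{theorem}\label{thm:box}
Let $\eta\in(0,1)$, and let $h:E\to[0,\infty)^k$ be a measurable map such that $\prod_c[x_c-h_c(x),x_c]\subseteq E$ for all $x\in E$. There is a procedure that satisfies Theorem~\ref{thm:main}(a), for a suitable $\F$ containing $(\M,\hat\psi,\Gamma)$, and has the following property. For every $u\in E$, with probability at least $1-\eta$,
\[
-\log P_c\ \ge\ g\big(\min\{(u_c)_+,h_c(u)\}\big)-\log(k/\eta)\qquad\text{for all }c .
\]
\end{theorem}

The converse applies to all independent procedures, whether or not they condition on a box. A procedure can be altered freely at a single point, so we measure its performance over a unit cube.

\begin{theorem}\label{thm:converse}
Let $A=\prod_c[b_c,b_c+1]\subseteq E$ and $0\le h_c\le b_c$. Suppose that an independent procedure satisfies
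\[
\Q[-\log P_c\ge h_c\text{ for all }c\mid u\in A]\ge1/2 .
\]
Put $h'_c=(h_c-2\log(b_c+6)-4)_+$. Then, for some $\bar u\in A$, the box $\prod_c[\bar u_c-h'_c,\bar u_c]$ lies in the closed convex hull of $E$. The same holds if the equality in~\eqref{eq:indep} is relaxed to $\le$.
\end{theorem}

Both proofs are in Appendix~\ref{app:limits}. If $E$ is convex, apart from the discreteness of the paths, the two theorems agree up to logarithmic terms: the attainable evidence vectors are the side lengths of boxes in $E$. Two examples complete the comparison.

\paragraph{The margin bound is sharp.}
Fix integers $k\ge2$ and $\rho\ge1$, and use full paths with fixed orders on blocks of equal size. Let $\underline x$ be the left endpoint of the interval containing $x$ on which $v_c$ is constant. Take the blocks large enough that $\underline x\ge x-1$ on $[0,2\rho+2]$, and note that $\underline 0=0$. Consider a learner that selects these cells exactly when $\sum_c\underline{u_c}\ge k\rho$. Then
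\[
[\rho+1,\infty)^k\subseteq E\subseteq\Big\{x:\sum_cx_c\ge k\rho\Big\}.
\]
On $A=[2\rho+1,2\rho+2]^k$ every margin is at least $\rho$, so our procedure gives each cell evidence at least $\rho-2\log\rho-O_P(1)$. By Theorem~\ref{thm:converse}, any vector $h$ attained as in that theorem satisfies
\[
\frac1k\sum_ch_c\le\rho+2\log(2\rho+7)+6 .
\]
For $u\in A$, the section of $E$ through $u$ in any coordinate contains $[0,\infty)$. The one-at-a-time selective p-values are therefore at most $2P^0_c\le e^{-2\rho}$. As $\rho\to\infty$, independence forces the loss of half their evidence.

\paragraph{The term $\log k$ in Theorem~\ref{thm:box} is necessary.}
Use full paths on $k=2^d$ blocks of $d$ entries each. Let $H_c$ be the event that $V_c$ is the highest element of its path, that is, $u_c\ge\log(k-1)$. Let $E$ be the event that at most one $H_c$ occurs. Then $\Q[H_c]=1/(2k-1)$. Lowering coordinates never leaves $E$, so boxes of any depth are allowed. For an independent procedure, repeated use of~\eqref{eq:indep} gives
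\[
\delta^k=\Q\big[\max_cP_c\le\delta\big]\ge\sum_c\Q\big[H_c,\ \max_{c'}P_{c'}\le\delta\big]=\delta^{k-1}\sum_c\Q[H_c,\ P_c\le\delta].
\]
Hence $k^{-1}\sum_c\Q[P_c\le\delta\mid H_c]\le2\delta$. A cell with evidence at least $\log(k-1)$ retains only a bounded amount of it.

\subsection{Computing the radii}\label{sec:computing}

Deciding whether a cell is idle can be expensive, but a conservative version is often simple. Suppose that $E=\bigcap_bE_b$ for finitely many constraints determined by $(\M,\hat\psi,\Gamma)$, where $E_b$ involves only the cells in a set $D_b$. Let $R^{(b)}$ be the largest radius with $J(r)\subseteq E_b$, and replace Step~1 by
\begin{equation}\label{eq:fast}
R_c=\min\{R^{(b)}:c\in D_b\},\qquad\min\emptyset=\infty .
\end{equation}
Theorem~\ref{thm:main} continues to hold, with $\rho_c$ replaced by the largest radius $r$ such that $u+[-r,r]^k\subseteq E_b$ for all constraints involving $c$. This is verified at the end of Appendix~\ref{app:main}.

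If the learner compares scores that are sums over entries, its constraints have the form $\sum_cF_{bc}(v_c(x_c))\ge0$, possibly with strict inequality. Such a constraint is checked on a box by minimizing each summand separately. With chains, this takes at most $\sum_{c\in D_b}(n_c+1)$ evaluations. The remaining calculation~\eqref{eq:P} is one-dimensional.

\section{Demonstration in a model with interactions}\label{sec:demo}

Let $X_1,\dots,X_p$ be uniform on $\{\pm1\}$ and $Z_1,\dots,Z_m$ uniform on $\{0,1\}$, all independent. The outcome $Y\in\{\pm1\}$ satisfies
\[
\E[Y\mid X,Z]=\beta\sum_{j=1}^sX_jZ_{l_j},
\]
where $\beta>0$, $1\le s\le p$, and $l_1,\dots,l_s$ are distinct and unknown. Thus $X_j$ matters only in the subgroup $\{Z_{l_j}=1\}$. Independently for each entry, the knockoff equals the variable with probability $\kappa\in[0,1)$ and its negative otherwise. The choice $\kappa=1/2$ gives independent knockoffs.

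Our learner splits the population for variable $j$ on the covariate $\hat l_j$ that maximizes
\[
T_{jl}=\sum_{i=1}^nY^iX^i_j(2Z^i_l-1),
\]
with ties broken by index. We use chains in which a hit means $X^i_j=Y^i$, the radii~\eqref{eq:fast} for the constraints comparing $T_{j\hat l_j}$ with each $T_{jl}$, and the BH procedure. The FDR is at most $q$ at every sample size.

\begin{proposition}\label{prop:example}
Fix $p,s,\kappa,q$. Let $m\to\infty$, $\beta\to0$ and $n\beta^2/(8\log m)\to\gamma\in(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\gamma>1$, then with probability tending to one our method selects the subgroup $\{Z_{l_j}=1\}$ and rejects its null hypothesis, for every $j\le s$.
\item[(b)] Let $l_1$ be uniform on $[m]\setminus\{l_2,\dots,l_s\}$. If $\kappa\gamma<1$, every masked learner identifies $l_1$ with probability tending to zero. If $\gamma<1$, the same is true of every learner.
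\end{enumerate}
\end{proposition}

Our method therefore reaches the optimal sample size $8\beta^{-2}\log m$ for every $\kappa$, while masking needs at least $1/\kappa$ times as many observations. One can narrow this gap by taking $\kappa$ close to one, but only a fraction $1-\kappa$ of the entries then remains for testing. Our method also allows $\kappa=0$, where every entry is used for both tasks.

\section{Discussion}\label{sec:discussion}

Masking is not needed for the flip-sign property or for FDR control conditional on the selected subgroups. Without it, the stability of the learner determines the power of the tests and plays no part in their validity.

Three limitations remain. First, an unstable learner can have zero margins, and Theorem~\ref{thm:main}(b) then gives no power. Second, for a black-box learner we know no general way to compute the radii other than enumerating $\prod_c\Gamma_c$. Third, the converse is conditional on the mask and the paths, and it involves the convex hull of $E$. We have not determined the attainable evidence for every nonconvex selection event. A numerical comparison with the method of~\cite{GSSS} on genetic data is also left for future work.

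\appendix
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cell that is idle on a box is idle on every smaller box. A cell that is idle at all finite radii is idle on $\R^k$, because the boxes exhaust $\R^k$. Thus $R_c$ and $\rho_c$ are well defined. Since $J(r)\subseteq u+[-r,r]^k$, we have $R_c\ge\rho_c$.

\emph{Part (a).} Condition on $\M$. The learner then has finitely many possible outputs; fix one, $\psi$, of positive probability. Consider an auxiliary experiment that generates the paths, the vector $u$ and the noise $\xi$ for the cells of $\psi$, whether or not the learner selects $\psi$. Define $E$ with $\psi$ in place of $\hat\psi$, so that $\{\hat\psi=\psi\}=\{u\in E\}$. The actual procedure given $\hat\psi=\psi$ has the law of the auxiliary experiment given $u\in E$.

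Let $c$ be a null cell. By Lemma~\ref{lem:mask}, $V_c$ is uniform and independent of the other blocks. In the auxiliary experiment, condition on $\Gamma$ and on all variables attached to the other cells, including their noise and fresh uniforms. By Bayes' rule, $V_c$ has law $\mu_c$. The order on $\Gamma_c$ is now fixed, so $P^0_c$ is uniform and $(u_c,\xi_c)$ has density $\lambda(x)f(s)$. Equivalently, $(u_c,a_c)$ has density $\lambda(x)f(a-|x|)\I{|x|<a}$.

Fix a vector of radii $(r_1,\dots,r_k)$, and condition further on $L_c(r_c)$. If the cell is hidden or located, the conditional density of $u_c$ is proportional to $\lambda(x)w_c(x;r_c)$. By Lemma~\ref{lem:box}, the event
\[
\{u\in E,\ R_1=r_1,\dots,R_k=r_k\}
\]
is determined by $L_1(r_1),\dots,L_k(r_k)$. All these labels are already fixed, so conditioning on the event does not change the density. The probability integral transform makes~\eqref{eq:P} uniform. If the cell is exposed, $P_c$ is uniform by construction. On this event, the information in $\F$ and $(u_{-c},P_{-c})$ is also fixed by our conditioning. Summing over the countably many vectors of radii proves the first assertion.

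Applying that assertion to the null cells one at a time gives the joint independence. Consequently, replacing $P_c$ by $1-P_c$ for any set of null cells preserves the law of $P$ given $\F$. This replacement preserves $\omega$ and changes the corresponding signs of $W$, which proves the flip-sign property. The FDR bounds follow from Section~\ref{sec:prelim}, conditional on $\F$ and hence on $\hat\psi$.

\emph{Part (b).} Drop the index $c$. If $t<1$, then $g(t)<0$ and there is nothing to prove. Otherwise $1\le t\le u$, $t\le R$, $a=u+\xi$ and $P^0\le e^{-u}$. Since $\lambda(x)\ge e^{-x}/4$ for $x\ge0$, and $(1-e^{-1})/4>e^{-2}$, we have
\begin{equation}\label{eq:denominator}
\int_0^t\lambda(y-s)f(s)\,ds\ \ge\ \frac{e^{-y}(e^t-1)}{4(1+t)^2}\ \ge\ e^{g(t)-y}\qquad\text{whenever }1\le t\le y .
\end{equation}
There are three cases.
\begin{itemize}
\item If the cell is exposed, then $\xi=a-u>R\ge t$, so $g(t)-\xi<0$.
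\item If it is located, the numerator of~\eqref{eq:P} is at most $P^0\le e^{-u}$, because $f\le1$. The window contains $[a-t,a]$, so the denominator is at least $e^{g(t)-a}$ by~\eqref{eq:denominator}. Hence $P\le e^{\xi-g(t)}$.
\item If it is hidden, then $R/2\ge a\ge1$. Let $U\sim\Lambda$ and $\xi'\sim f$ be independent. The denominator is
\[
\P[|U|+\xi'\le R/2]\ge\P[|U|\le1/2]\,\P[\xi'\le1/2]=\tanh(1/4)/3>1/13 .
\]
Hence $P\le13e^{-t}\le e^2(1+t)^2e^{-t}=e^{-g(t)}$.
\end{itemize}

\emph{Part (c).} The cell is hidden, because $a\le\rho/2\le R/2$. With $u$ and $R$ held fixed, $P$ is the probability of $\{U\ge u\}$ given $\{|U|+\xi'\le R/2\}$, and $P^0$ is its unconditional probability. Therefore
\[
|P-P^0|\le\P[|U|>R/4]+\P[\xi'>R/4]\le2e^{-R/4}+\frac4{4+R}\le\frac{12}{4+\rho}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mask}
Conditional on $\M$, the null entries of $\V$ are independent Bernoulli$(1/2)$ variables, independent of its other entries.
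\end{lemma}

\begin{proof}
This is the exchangeability argument of~\cite{CFJL,SS}, applied to a single entry. Let $(i,j)$ be null. The law of $Y^i$ given $(X^i,\tilde X^i)$ depends only on $X^i_{-j}$. Thus exchanging $X^i_j$ with $\tilde X^i_j$ preserves the law of $(X^i,\tilde X^i,Y^i)$, and hence that of the whole data set. Replacing $V_{ij}$ by $1-V_{ij}$ preserves the law of the independent matrix $\V$. Performing both operations leaves $\M$ unchanged. The law of $(\M,\V)$ is therefore invariant under flipping any null entry of $\V$.
\end{proof}

\begin{lemma}\label{lem:box}
Fix $E$. Let $(u,\xi)$ have radii $R_c$, and suppose that $(u',\xi')$ has the same label as $(u,\xi)$ at radius $R_c$ for every $c$. Then the two have the same radii, and $u'\in E$ if and only if $u\in E$.
\end{lemma}

\begin{proof}
On a box $J$, the indicator of $E$ is a function of the non-idle coordinates alone, since the idle ones can be changed one at a time. This gives the following fact.
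\begin{quote}
$(*)$ Shrinking a box only in its idle coordinates does not change the set of idle cells.
\end{quote}
Define $H(r)=\prod_cJ_c(\max\{r,R_c\})$. We claim that all cells with $R_c>r$ are idle on $H(r)$, and argue by induction on their number. If there are none, the claim is empty. Otherwise, let $r'$ be the smallest radius $R_c$ exceeding $r$. By induction, the cells with $R_c>r'$ are idle on $H(r')$. The box $J(r')$ is obtained from $H(r')$ by shrinking only those coordinates. By $(*)$, the idle cells of $H(r')$ are those of $J(r')$, namely the cells with $R_c\ge r'$. These are the cells with $R_c>r$, and they remain idle on $H(r)\subseteq H(r')$. This proves the claim.

Another application of $(*)$ shows that, for every $r$, the idle cells of $H(r)$ are exactly $\{c:R_c\ge r\}$.

Let $J'_c(r)$ be the windows of $(u',\xi')$. A label determines the labels at larger radii, so $J'_c(r)=J_c(r)$ for $r\ge R_c$. For $r<R_c$ we have $J'_c(r)\subseteq J'_c(R_c)=J_c(R_c)$. Hence $J'(r)$ is obtained from $H(r)$ by shrinking idle coordinates. By $(*)$, its idle cells are $\{c:R_c\ge r\}$ for every $r$, so the radii agree. Finally, every cell is idle on $H(0)$. The indicator of $E$ is therefore constant on this box, which contains both $u$ and $u'$.
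\end{proof}

For the radii~\eqref{eq:fast}, the conclusion of Lemma~\ref{lem:box} for $u\in E$ is immediate. Every $c\in D_b$ has $R_c\le R^{(b)}$, so its windows at all radii $r\ge R^{(b)}$ are the same for $(u,\xi)$ and $(u',\xi')$. Hence $u'\in E_b$ and $R^{(b)}$ is unchanged. The only other property of the radii used in the proof of Theorem~\ref{thm:main} was $R_c\ge\rho_c$, which holds for the modified margins because $J(r)\subseteq u+[-r,r]^k$.

\section{Proofs of Theorems~\ref{thm:box} and~\ref{thm:converse}}\label{app:limits}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Put $\epsilon=\eta/k$. Independently for each cell, let $\xi_c=0$ with probability $1-\epsilon$, and otherwise draw $\xi_c$ from $f$. Set $y=u+\xi$. Say that the draw is \emph{accepted} if $y\in E$ and $\xi_c\le h_c(y)$ for all $c$. If it is not accepted, return independent uniform p-values. If it is accepted, let $\nu_c$ be the probability measure proportional to
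\[
(1-\epsilon)\lambda(y_c)\,\delta_0(ds)+\epsilon\,\lambda(y_c-s)f(s)\,\I{0<s\le h_c(y)}\,ds,
\]
where $\delta_0$ is the point mass at zero. Return $P_c=\nu_c[0,\xi_c)+\zeta'_c\,\nu_c\{\xi_c\}$, with fresh uniform variables $\zeta'_c$. Let $\F$ be generated by $\M$, $\hat\psi$, $\Gamma$, $y$ and the indicator of acceptance.

Use the auxiliary experiment of Appendix~\ref{app:main}. Acceptance implies $u\in\prod_c[y_c-h_c(y),y_c]\subseteq E$, so selection imposes no further condition on an accepted draw. Given $y$ and the variables of the other cells, acceptance restricts a null cell only through $\xi_c\le h_c(y)$. By Bayes' rule, $\xi_c$ then has law $\nu_c$, and $P_c$ is uniform. For a draw that is not accepted, $P_c$ is uniform by construction. This proves the first assertion of Theorem~\ref{thm:main}(a), and the others follow as before.

Given $u\in E$, all $\xi_c$ vanish with probability at least $1-\eta$. In that case $y=u$ and the draw is accepted. Let $t=\min\{(u_c)_+,h_c(u)\}$. The bound is trivial if $t<1$. Otherwise, \eqref{eq:denominator} and $\lambda(u_c)\le e^{-u_c}$ give
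\[
P_c\le\nu_c\{0\}\le\frac{e^{-u_c}}{\epsilon\,e^{g(t)-u_c}}=\frac k\eta\,e^{-g(t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $A_c=[b_c,b_c+1]$, and define
\[
G_c=\{u_c\in A_c,\ P_c\le e^{-h_c}\},\qquad G=\bigcap_cG_c,\qquad\bar u=\E_\Q[u\mid G]\in A .
\]
By assumption, $\Q[G]\ge\Lambda^k(A)/(2\Lambda^k(E))$. Also $\Lambda(A_c)\ge e^{-b_c}(1-e^{-1})/4\ge e^{-b_c-2}$.

The function $\phi(x)=x_+-2\log(1+x_+/2)$ is nonnegative and convex, and has positive derivative on $(0,\infty)$. It satisfies
\[
\int e^{\phi}\,d\Lambda\le\frac12+\int_0^\infty(1+x/2)^{-2}\,dx=\frac52 .
\]
Put $d_c=b_c-h_c+4$, and let $z_c>0$ solve $\phi(z_c)=d_c$. The inequality $2\log(d+2)\le d+2$ gives $\phi(d+2\log(d+2))\ge d$ for $d\ge0$. Hence $z_c\le d_c+2\log(b_c+6)$, and the box in the statement is contained in
\[
B=\prod_c\big[\min\{z_c,\bar u_c\},\ \bar u_c\big].
\]
It suffices to show that every closed half-space $\{x:\theta\cdot x\ge\tau\}$ containing $E$ also contains $B$.

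Let $S=\{c:\theta_c>0,\ z_c<\bar u_c\}$. Relabel the cells so that $S=\{1,\dots,s\}$ and the positive numbers $\alpha_c=\theta_c/\phi'(z_c)$ are nonincreasing on $S$. Draw $(u,P)$ from $\Q[\cdot\mid G]$. For $t=1,\dots,s$ in turn, resample the pair $(u_t,P_t)$ from its conditional law under $\Q$ given the current values of the other pairs. Let $u'$ be the final evidence vector.

Let $\ell_t$ be the density of the state after step $t$ with respect to $\Q$. Then $\ell_0=\I{G}/\Q[G]$ and $\ell_t=\E_\Q[\ell_{t-1}\mid u_{-t},P_{-t}]$. In particular, $u'\in E$ almost surely. By~\eqref{eq:indep}, $\Q[G_t\mid u_{-t},P_{-t}]\le e^{-h_t}$, so induction gives
\[
\ell_t\le\frac{e^{-(h_1+\dots+h_t)}}{\Q[G]}\prod_{c>t}\I{G_c}.
\]
The first $t$ coordinates do not change after step $t$. Moreover, under $\Q$ the density of $u$ with respect to $\Lambda^k$ is at most $1/\Lambda^k(E)$. Consequently, for $1\le t\le s$,
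\[
\E\exp\Big(\sum_{c\le t}\phi(u'_c)\Big)
\le\frac{e^{-(h_1+\dots+h_t)}}{\Q[G]\,\Lambda^k(E)}\Big(\frac52\Big)^t\prod_{c>t}\Lambda(A_c)
\le2\Big(\frac52\Big)^t\prod_{c\le t}e^{b_c-h_c+2}
\le\exp\Big(\sum_{c\le t}d_c\Big).
\]
By Jensen's inequality, every partial sum of the numbers $\E\phi(u'_c)-d_c$ is nonpositive. Since the $\alpha_c$ are positive and nonincreasing, summation by parts gives
\[
\sum_{c\in S}\alpha_c\big(\E\phi(u'_c)-d_c\big)\le0 .
\]
Convexity of $\phi$ gives $\theta_c(u'_c-z_c)\le\alpha_c(\phi(u'_c)-d_c)$ for $c\in S$. Therefore
\[
\tau\le\theta\cdot u'\le\sum_{c\in S}\theta_cz_c+\sum_{c\in S}\alpha_c\big(\phi(u'_c)-d_c\big)+\sum_{c\notin S}\theta_cu'_c .
\]
The coordinates outside $S$ were never resampled and have means $\bar u_c$. Taking expectations yields
\[
\tau\le\sum_{c\in S}\theta_cz_c+\sum_{c\notin S}\theta_c\bar u_c=\min_{x\in B}\theta\cdot x .\qedhere
\]
\end{proof}

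\section{Additional proofs}

\begin{proof}[Proof of Proposition~\ref{prop:hamming}]
Consider a chain with $N=n_c\ge1$, and let $\mu$ be the Binomial$(N,1/2)$ law. For integers $i\ge N/2$ and $h\ge0$ with $i+h\le N$,
\[
\frac{\mu(i+h)}{\mu(i)}=\prod_{t=1}^h\frac{N-i-t+1}{i+t}\le\prod_{t=1}^h\Big(1-\frac{2t-1}N\Big)\le e^{-h^2/N}.
\]
Summing gives the same bound for $\bar\mu(i+h)/\bar\mu(i)$, where $\bar\mu(i)=\mu\{i,\dots,N\}$.

Position $i$ on the chain corresponds to evidence in $[\theta_i,\theta_{i+1})$, where $\theta_i=\log\{(1-\bar\mu(i))/\bar\mu(i)\}$. The bound above implies $\theta_{i+h}-\theta_i\ge h^2/N$ for $i\ge N/2$. By the symmetry $\theta_{N+1-i}=-\theta_i$, also $\theta_i-\theta_{i-h}\ge h^2/N$ for $h<i\le\lceil N/2\rceil$.

Suppose that $x<x'$ have positions $i<i'$. Split the interval $[i+1,i']$ at $\lceil N/2\rceil$ into at most two pieces. Applying the two bounds gives
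\[
x'-x\ge\theta_{i'}-\theta_{i+1}\ge\frac{(i'-i-1)^2}{2N}.
\]
Thus $|x-u_c|\le r$ implies that $v_c(x)$ differs from $V_c$ in at most $1+\sqrt{2n_cr}$ entries. Under the assumption of the proposition, $u+[-r,r]^k\subseteq E$, so all cells are idle on this cube.

For a column-wise learner, the indicator of $E$ is a product of one factor for each variable. The factor for variable $j$ equals one on the cube, and the other factors do not involve its cells.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:overlap}]
Condition on $\F$, let $z_c=\Phi^{-1}(P_c)$, and let $A$ be null. By Theorem~\ref{thm:main}(a), $(z_c)_{c\in A}$ is a standard Gaussian vector independent of the other coordinates. Hence $T=\alpha_A\cdot z$ is standard normal and independent of $z^\perp=z-T\alpha_A$. For every reported hypothesis $A'$,
\[
P_{A'}=\Phi\big((\alpha_{A'}\cdot\alpha_A)\,T+\alpha_{A'}\cdot z^\perp\big),\qquad\alpha_{A'}\cdot\alpha_A\ge0 .
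\]
For fixed $z^\perp$, all p-values are therefore nondecreasing functions of the uniform variable $P_A=\Phi(T)$. Averaging over $z^\perp$ gives the condition of~\cite[Theorem 1.2]{BY} recalled in Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
\emph{Part (a).} Fix $j\le s$ and put $\sigma=\sqrt{2n\log m}$. Each $T_{jl}$ is a sum of $n$ independent signs, with mean $n\beta/2$ if $l=l_j$ and mean zero otherwise. Hoeffding's inequality and a union bound give
\[
T_{jl_j}=(\sqrt\gamma+o_P(1))\,\sigma,\qquad\max_{l\ne l_j}T_{jl}\le(1+o_P(1))\,\sigma .
\]
Thus $\hat l_j=l_j$ with probability tending to one.

Choose $\delta>0$ with $8\sqrt\delta<\sqrt\gamma-1$ and $\delta<(1-\kappa)^2\gamma$, and let $r=\lfloor\delta\log m\rfloor$. By the proof of Proposition~\ref{prop:hamming}, at most $2+2\sqrt\delta\,\sigma$ entries of column $j$ change on the cube $u+[-r,r]^k$. Each difference $T_{jl_j}-T_{jl}$ then changes by at most $8+8\sqrt\delta\,\sigma$. With probability tending to one, all constraints for variable $j$ hold throughout the cube, so the margins of its cells, as defined in Section~\ref{sec:computing}, are at least $r$.

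In the cell $c$ corresponding to $\{Z_{l_j}=1\}$, the number of hits minus the number of misses is
\[
\Delta=\sum_iY^iX^i_jZ^i_{l_j}\,\I{\tilde X^i_j\ne X^i_j}=\big((1-\kappa)\sqrt\gamma+o_P(1)\big)\,\sigma .
\]
When $\Delta>0$, Hoeffding's inequality gives $P^0_c\le e^{-\Delta^2/(2n)}$. Hence $u_c\ge r$ with probability tending to one. Theorem~\ref{thm:main}(b) now gives $P_c\le m^{-\delta/2}$ with probability tending to one. There are $2p$ hypotheses, and BH rejects every p-value below $q/(2p)$.

\emph{Part (b).} Let $O=X_1\I{\tilde X_1=X_1}$. The masked data can be simulated from the observations of $(O,X_{-1},Y,Z)$ without knowing $l_1$. Indeed, when $O=0$, the masked pair for the first variable is an independent random ordering of $\{-1,1\}$. It therefore suffices to consider estimators $\hat l$ based on these observations.

Let $\P_l$ be their law when $l_1=l$, and put $b=\beta\sum_{j=2}^sX_jZ_{l_j}$. Under $\P_l$, the mean of $Y$ given $(O,X_{-1},Z)$ is $b+\beta OZ_l$. Define a reference law $\P_*$ by replacing this mean with $b+\beta O/2$. The likelihood ratio for one individual is $1+D$, where
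\[
D=\frac{\beta\,YO\,(Z_l-1/2)}{1+Y(b+\beta O/2)},\qquad\E_*D=0,\qquad\E_*D^2=\frac{\kappa\beta^2}4+o(\beta^2).
\]
Also $|D|\le\beta$ for small $\beta$. Under $\P_l$, the variable $\log(1+D)$ thus has mean
\[
\E_*[(1+D)\log(1+D)]=\kappa\beta^2/8+o(\beta^2),
\]
and its variance is at most a constant times $\beta^2$. By Chebyshev's inequality, the total log-likelihood ratio is $(\kappa\gamma+o_P(1))\log m$, uniformly in $l$. For any $\tau$ with $\kappa\gamma<\tau<1$, it follows that
\[
\frac1{m-s+1}\sum_l\P_l[\hat l=l]\le o(1)+\frac{m^\tau}{m-s+1}\sum_l\P_*[\hat l=l]\longrightarrow0 .
\]
The same calculation with $O=X_1$, which corresponds to $\kappa=1$, proves the assertion for unrestricted learners.
\end{proof}

\end{document}
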